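\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^3}
\newcommand{\PP}{\mathbb P}
\newcommand{\So}{\mathcal S_0^{(3)}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A_\xi}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\bQ}{\overline Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mean}[1]{\frac1{|#1|}\int_{#1}}

\title[The inviscid Beris-Edwards system]{Weak solutions and partial regularity for the inviscid Beris-Edwards system in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

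\begin{document}

\begin{abstract}
We show that Leray's theory holds for the Beris-Edwards $Q$-tensor system in $\T$ without any fluid viscosity, provided that a sufficiently singular bulk potential confines $Q$ to the flow-aligning states. For all initial data of finite energy, the resulting Euler-$Q$-tensor system has a global Leray-Hopf weak solution, which is a strong limit of viscous solutions. Every such solution is smooth away from a compact set of times of measure zero, whose Hausdorff dimension is at most $\frac35$ if the potential blows up faster than every power. For the unmodified Ball-Majumdar and Landau-De Gennes potentials, we obtain a regularity criterion and, when the alignment is strong enough, eventual regularity, both uniformly in the viscosity.
\end{abstract}

\maketitle

\section{Introduction}

The Beris-Edwards system \cite{BE} models the flow of a nematic liquid crystal. Its solutions lose energy in two ways, through the viscosity of the fluid and through the relaxation of the order parameter $Q$. In the co-rotational case, Du-Hu-Wang \cite{DHW} constructed global weak solutions in dimension three and proved their partial regularity. Like the theories of Leray \cite{Leray}, Scheffer \cite{S} and Caffarelli-Kohn-Nirenberg \cite{CKN} for the Navier-Stokes equation, their work depends on the viscosity. Our purpose is to show that, for a flow-aligning nematic, the relaxation of $Q$ is by itself enough for global existence and partial regularity. The fluid may then be governed by the Euler equation, and one can pass to the inviscid limit for large data and all times.

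Let us describe the system. Denote by $\So$ the space of symmetric traceless $3\times3$ matrices, and let $\T=\R^3/\mathbb Z^3$. We allow two kinds of bulk potentials $F$, each defined on an open convex set $\cU\subset\So$.
\begin{enumerate}
\item[(i)] (Landau-De Gennes potential). Here $\cU=\So$ and, with $\mathsf a,\mathsf b,\mathsf c>0$,
$$F_{\rm LdG}(Q)=\frac{\mathsf a}2|Q|^2-\frac{\mathsf b}3\tr(Q^3)+\frac{\mathsf c}4|Q|^4.$$
\item[(ii)] (Singular potentials). Here $\cU$ is bounded, $F\in C^\infty(\cU)$ tends to $+\infty$ at $\partial\cU$, and $F+\frac\kappa2|Q|^2$ is convex for some $\kappa\ge0$. We set $F=+\infty$ outside $\cU$. The main example is the Ball-Majumdar potential $F_{\rm BM}$ \cite{BM,Wilkinson}, for which $\cU$ is the physical domain $\mathcal D=\{Q:\ Q+\frac13I_3>0\}$.
\end{enumerate}
In both cases $G=F+\frac\kappa2|Q|^2$ is convex for a suitable $\kappa$, and we add a constant so that $F\ge0$. Let $f$ be the gradient of $F$ in $\So$, and put $H=\Delta Q-f(Q)$.

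Fix the alignment parameter $\xi\in\R$. For a matrix $Z$ with symmetric part $D$ and antisymmetric part $\omega$, set
$$S_QZ=(\xi D+\omega)M+M(\xi D-\omega)-2\xi M\tr(QZ),\qquad M=Q+\tfrac13I_3,$$
and let $S_Q^*$ be the adjoint of $S_Q$ on $\R^{3\times3}$. As in \cite{DHW}, we take the elastic and relaxation constants equal to $1$. After an isotropic stress is absorbed in the pressure, the system is
\begin{equation}\label{e}
\begin{cases}
\partial_tQ+u\cdot\nabla Q-S_Q\nabla u=H,\\
\partial_tu+\Dv(u\otimes u)+\nabla P=\mu\Delta u-\Dv(\nabla Q\otimes\nabla Q+S_Q^*H),\\
\Dv u=0,
\end{cases}
\end{equation}
in $\T\times(0,\infty)$, with $(u,Q)|_{t=0}=(u_0,Q_0)$. The viscosity is allowed to vanish:
$$\fbox{$0\le\mu\le1$}$$
The total energy is
$$E(u,Q)=\int_{\T}\Big(\frac12|u|^2+\frac12|\nabla Q|^2+F(Q)\Big)\,dx.$$

\medskip
\noindent{\bf Some Notations.} We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\T)$, and $\|\cdot\|_r$ for the $L^r(\T)$-norm. The space of divergence free fields in $L^2$ is $\mathbf H$, and $\PP$ is the orthogonal projection onto it. Also $(\nabla u)_{\alpha\beta}=\partial_\beta u_\alpha$ and $(\nabla Q\otimes\nabla Q)_{\alpha\beta}=\partial_\alpha Q:\partial_\beta Q$. If $a\in H^1$ and $v\in L^2$, then $a\,\partial v$ means $\partial(av)-(\partial a)v$. This defines $S_Q\nabla u$ when $\mu=0$.

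\begin{Definition}
Let $(u_0,Q_0)\in\mathbf H\times H^1(\T,\So)$ have finite energy. A weakly continuous map $(u,Q):[0,\infty)\to\mathbf H\times H^1$ with this initial value is a \emph{Leray-Hopf solution} if $\nabla^2Q$, $f(Q)$ and $\mu\nabla u$ belong to $L^2(\T\times(0,T))$ for all $T$, the system \eqref{e} holds in the sense of distributions, and
\begin{equation}\label{energy}
E(u,Q)(t)+\int_s^t\big(\|H\|^2+\mu\|\nabla u\|^2\big)\le E(u,Q)(s),\quad\forall t>s,
\end{equation}
for $s=0$ and for a.e. $s>0$. Such times $s$ are called \emph{admissible}. The viscous term is omitted if $\mu=0$.
\end{Definition}

For $\mu>0$, global weak solutions were constructed by Paicu-Zarnescu \cite{PZ,PZ1}, Abels-Dolzmann-Liu \cite{ADL} and Wilkinson \cite{Wilkinson}; see also Zhang-Soe-Xu \cite{ZSX}. Much less is known about liquid crystal flows with $\mu=0$. Gao-Guo-Xi \cite{GGX} justified the inviscid limit for smooth solutions of a director model on a short time interval. Feireisl-Rocca-Schimperna-Zarnescu \cite{FRSZ} obtained dissipative solutions of the inviscid Qian-Sheng model. Closest in spirit to this paper is the work of Elgindi-Rousset \cite{ER} on Oldroyd-B type models, in which diffusion of the stress damps an inviscid velocity. The three dimensional results in that direction concern strong solutions, either locally in time or under a smallness condition; see \cite{BMM,LLZ,LLY}.

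When $\mu=0$, the energy inequality bounds $u$ only in $L^\infty_tL^2_x$. For the Euler equation this is not known to give compactness in the inviscid limit, and it gives no regularity \cite{DS}. Since \eqref{e} reduces to the Euler equation for $\mu=\xi=0$ and $Q=0$, some hypothesis on the coupling is needed. The relevant quantity is the weakest response of $Q$ to a simple shear,
$$\gamma(Q)=\min\big\{|S_Q(v\otimes w)|:\ v,w\in\mathbb S^2,\ v\perp w\big\}.$$
Let $m_1,m_2,m_3$ be the eigenvalues of $M$ and $\xi_*=\min\{1,|\xi|\}$. By Lemma \ref{algebra} below, $\gamma$ is positive on the \emph{flow-aligning region}
$$\cA=\big\{Q\in\So:\ |m_i-m_j|<\xi_*(m_i+m_j)\ \text{ for all }i,j\big\}.$$
If $|\xi|\ge1$, then $\cA$ is the whole physical domain $\mathcal D$. A uniaxial state $s(d\otimes d-\frac13I_3)$, $0<s<1$, lies in $\cA$ exactly when $|\xi|\frac{2+s}{3s}>1$. This is Leslie's condition for flow alignment, cf. \cite{WZZ}.

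Our main theorem is the following.

\begin{Theorem}\label{main}
Let $\xi\ne0$, and let $F$ be a singular potential such that $\cU\subset\cA$ and, for some $q\ge3$ and $c,C>0$,
\begin{equation}\label{barrier}
|f(Q)|\ge c\,\dist(Q,\partial\cU)^{-q}-C\quad\text{in }\cU.
\end{equation}
Then the following statements hold for all initial data of finite energy.
\begin{enumerate}
\item[(i)] The system \eqref{e} with $\mu=0$ has a global Leray-Hopf solution.
\item[(ii)] Every Leray-Hopf solution, with $\mu=0$ or $\mu>0$, satisfies
$$(u,Q)\in C^\infty\big(\T\times((0,\infty)\setminus\Sigma)\big),$$
where $\Sigma\subset[0,\infty)$ is a compact set of measure zero and
$$\dim_{\mathcal H}\Sigma\le\frac{3q+15}{5q+9}.$$
\item[(iii)] Every sequence of Leray-Hopf solutions with these data and with $\mu_n\to0$ has a subsequence that converges to a Leray-Hopf solution with $\mu=0$. The convergence is strong in $L^2(\T\times(0,T))$ for all $T$, and it is locally smooth on an open set of times of full measure.
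\end{enumerate}
\end{Theorem}

For every $\xi\neq0$, the theorem applies to $F_{\rm BM}$ and $F_{\rm LdG}$ after a modification outside an arbitrary compact subset of $\cA$. Indeed, $\cA$ is the set where the $9\times9$ matrix
$$\mathcal L(Q)=(1+\xi_*)M\otimes I_3-(1-\xi_*)I_3\otimes M$$
is positive definite. Add to the potential the convex isotropic function $\zeta(\tr\mathcal L(Q)^{-1})$, where $\zeta$ is smooth, convex, zero on a long interval $(-\infty,\Lambda]$, and grows faster than every power. Since convexity gives $|f|\ge cF-C$, condition \eqref{barrier} then holds for all $q$, and $\dim_{\mathcal H}\Sigma\le\frac35$. For $|\xi|\ge1$ this changes $F_{\rm BM}$ only in an arbitrarily thin neighborhood of $\partial\mathcal D$.

We deduce Theorem \ref{main} from a result that requires no modification. Call a time $t$ \emph{nondegenerate} if $Q(\cdot,t)$ is continuous and takes its values in $\cU\cap\{\gamma>0\}$.

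\begin{Theorem}\label{general}
Let $\xi\in\R$, and let $F$ be of either kind. Let $(u^n,Q^n)$ be Leray-Hopf solutions with bounded initial energies and with viscosities $\mu_n\to\mu$. After passing to a subsequence, they converge weakly at each time to some $(u,Q)$, and the following hold.
\begin{enumerate}
\item[(i)] There is a set $\mathcal T$ with $\dim_{\mathcal H}\mathcal T\le\frac35$ such that every $t_0\in(0,\infty)\setminus\mathcal T$ which is nondegenerate for $Q$ has a neighborhood $J$ with $(u^n,Q^n)\to(u,Q)$ in $C^\infty(\T\times J)$.
\item[(ii)] If the $Q^n$ are uniformly bounded, as they are for singular potentials, then $\gamma(Q)(u^n-u)\to0$ in $L^2(\T\times(0,T))$ for all $T$.
\item[(iii)] If $F$ is singular and $\overline\cU\subset\cA$, then
$$\sup_n\,\sup_{t\ge0}\int_t^{t+1}\|u^n\|_{H^{1/2}}^2<\infty,$$
and \eqref{e} with $\mu=0$ has a global Leray-Hopf solution for all data of finite energy.
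\end{enumerate}
\end{Theorem}

For $F_{\rm BM}$ and $|\xi|\ge1$, part (ii) shows that $u^n\to u$ strongly in $L^r_{\rm loc}$ for all $r<2$. In the co-rotational case of \cite{DHW}, it gives strong convergence wherever $Q$ is biaxial. Part (iii) does not need \eqref{barrier}, and it applies to $F_{\rm BM}(Q/\theta)$ for all $0<\theta<1$ and $|\xi|\ge1$. Its exponent $\frac12$ is larger than the Kolmogorov-Onsager exponent $\frac13$.

The last theorem says that, however small the viscosity, the flow can be irregular only for a bounded total time.

\begin{Theorem}\label{eventual}
Assume that either
\begin{enumerate}
\item[(i)] $F$ is singular and $\cU\subset\cA$, for example $F=F_{\rm BM}$ and $|\xi|\ge1$; or
\item[(ii)] $F=F_{\rm LdG}$, $\mathsf b^2\ge24\mathsf{ac}$, $s_+:=\frac{\mathsf b+\sqrt{\mathsf b^2-24\mathsf{ac}}}{4\mathsf c}<\frac12$, and $|\xi|>\frac{\sqrt3s_+}{1-s_+}$.
\end{enumerate}
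For any $E_0>0$ and $l\in\mathbb N$ there is a constant $C$, independent of $\mu\in[0,1]$, such that every Leray-Hopf solution with initial energy at most $E_0$ satisfies
$$\|(u,Q)\|_{C^l(\T\times[i,i+1])}\le C$$
for all but at most $C$ integers $i\ge0$. Moreover, every vanishing viscosity limit is a smooth solution of the inviscid system for all large times.
\end{Theorem}

We do not prove that almost every time is nondegenerate for the unmodified potentials $F_{\rm BM}$ and $F_{\rm LdG}$, so Theorem \ref{main} remains open for them. Also, our partial regularity is in time, as in \cite{Leray,S}. We do not localize it in space as in \cite{CKN,DHW}, because we have no $L^3$-bound on $u$ with which to control the local energy flux.

The main steps of the proof are as follows.
\begin{enumerate}
\item We recover a dissipation for $u$ by differentiating the cross term $\langle Q_j,S_{\bQ}\nabla u_j\rangle$ on each dyadic block. Such functionals go back to Shizuta-Kawashima \cite{SK}, and Danchin \cite{Danchin} used them on dyadic blocks for small solutions. Here the solution is large. The key point is that the Euler nonlinearity enters this identity multiplied by $Q_j$, which the dissipation controls.
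\item An eddy of size $k^{-1}$ that distorts $Q$ by an amount of order one forces $\|H\|^2\gtrsim k$. Splitting the frequencies at the time dependent threshold $\|H(t)\|^2$, in the spirit of Cheskidov-Shvydkoy \cite{CS}, gives the $H^{1/2}$-estimate.
\item Regularity comes from a decay lemma for a scale invariant quantity $N_k$, a Reynolds number at frequency $k$. In contrast with the decay lemmas of \cite{CKN,DHW}, \emph{it does not assume that $N_k$ is small}. When $N_k$ is large we work on one turnover time $k^{-2}N_k^{-1}$, which is much shorter than the parabolic time.
\item The energy gives $N_k\lesssim k^{1/2}$, so the shortest turnover time is $\tau\sim k^{-5/2}$. An eddy dissipates $k\tau\sim\tau^{3/5}$ during that time. This is the origin of the exponent $\frac35$.
\end{enumerate}

In \S2 we localize the energy inequality in frequency. In \S3 we prove compactness and existence. In \S4 we give conditions for nondegeneracy. The decay lemma and the $\eps$-regularity criterion are in \S5, and the proofs of the theorems are completed in \S6.

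\section{Global and frequency localized energy inequalities}

From now on $(u,Q)$ is a Leray-Hopf solution with initial energy at most $E_0$. Constants $c,C>0$ may depend on $\xi$, $F$ and $E_0$, but never on $\mu$. Define
$$W=(u,\nabla Q),\qquad g=\|f(Q)\|+\|S_Q^*f(Q)\|,$$
$$h=1+\|Q\|_{H^2}+g,\qquad \sigma=1+\|Q\|_\infty.$$
The energy bounds $\|u\|+\|Q\|_{H^1}$. Since $S_Q$ is a quadratic polynomial in $Q$, Agmon's inequality and the product rule give
\begin{equation}\label{coef}
\sigma^2\le Ch,\qquad\|S_Q\|_\infty\le C\sigma^2,\qquad\|S_Q\|_{H^2}\le C\sigma h.
\end{equation}

\begin{Lemma}\label{hH}
For a.e. time, $h^2\le C(1+\|H\|^2)$. In particular $\int_s^th^2\le C(1+t-s)$.
\end{Lemma}

\begin{proof}
Let $\delta_yv=v(\cdot+y)-v$. By convexity, $\langle\delta_yf(Q),\delta_yQ\rangle\ge-\kappa\|\delta_yQ\|^2$. Move both differences onto $Q$, divide by $|y|^2$, and let $y\to0$ along the coordinate axes. This gives $-\langle f(Q),\Delta Q\rangle\ge-\kappa\|\nabla Q\|^2$, and therefore
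$$\|\Delta Q\|^2+\|f(Q)\|^2\le\|H\|^2+2\kappa\|\nabla Q\|^2.$$
For a singular potential $Q$ is bounded, and we are done. For $F_{\rm LdG}$, use $g\le C(1+\|Q\|_\infty^2\|Q\|_6^3)\le C(1+\|Q\|_{H^2})$.
\end{proof}

Frequencies $j,k,K$ are always powers of $2$. Fix a smooth radial nonincreasing function $\varphi$ that equals $1$ on $B_1$ and $0$ outside $B_2$. Let $v_{\le k}$ have Fourier coefficients $\varphi(p/k)\widehat v(p)$, $p\in\mathbb Z^3$. Put $v_{>k}=v-v_{\le k}$, $v_1=v_{\le1}$, and $v_k=v_{\le k}-v_{\le k/2}$ for $k\ge2$. By Bernstein's inequality,
\begin{equation}\label{bern}
k^{1/2}\|a_{>k}\|_\infty+k^{-1/2}\|\nabla a_{\le k}\|_\infty+k\|\nabla a_{>k}\|\le C\|a\|_{H^2}.
\end{equation}
For $k\ge1$, and with $\langle p\rangle=\max\{1,|p|\}$, our basic quantity is
$$N_k(t)^2=k\sum_p\min\Big\{1,\Big(\frac{\langle p\rangle}k\Big)^{3/2}\Big\}|\widehat W(p,t)|^2.$$
It follows from the definition that
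\begin{equation}\label{Ncomp}
N_k^2\le2E_0k,\qquad (j/k)^{1/4}N_j\le N_k\le(k/j)^{1/2}N_j\quad(j\le k).
\end{equation}
Since $H^{3/4}\subset L^4$, we also have, for $k/16\le j\le4k$,
\begin{equation}\label{Nbound}
k^{-1/4}\|W_{\le j}\|_4+k^{-1}\|W_{\le j}\|_\infty+k^{-1/2}\|\nabla W_{\le j}\|+k^{1/2}\|W_{>j}\|\le CN_k.
\end{equation}

\begin{Lemma}\label{products}
For $a\in H^2$ and $k\ge1$,
\begin{align}
\|(W\otimes W)_{\le k}\|&\le Ck^{1/2}N_k^2,\label{p1}\\
\|(a\,\partial W)_{\le k}\|&\le C\big(k^{1/2}\|a\|_\infty+\|a\|_{H^2}\big)N_k,\label{p2}\\
\|(u\cdot\nabla Q)_k\|&\le ChN_k,\label{p3}\\
\|(a\,\partial W)_k-a\,\partial W_k\|&\le C\|a\|_{H^2}N_k.\label{p4}
\end{align}
\end{Lemma}

\begin{proof}
The case $k=1$ is immediate, so let $k\ge2$. The cutoff at frequency $k$ maps $L^1$ and $L^{3/2}$ into $L^2$, with norms at most $Ck^{3/2}$ and $Ck^{1/2}$. We use this together with \eqref{bern} and \eqref{Nbound}.

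The left hand side of \eqref{p1} is at most
$$C\big(\|W_{\le k}\|_4^2+\|W_{\le k}\|_\infty\|W_{>k}\|+k^{3/2}\|W_{>k}\|^2\big).$$
For \eqref{p2}, write $a\,\partial W=a\,\partial W_{\le k}+\partial(aW_{>k})-(\partial a)W_{>k}$ and estimate the last term in $L^{3/2}$. Since $(u_{\le k/16}\cdot\nabla Q_{\le k/16})_k=0$, the left hand side of \eqref{p3} is at most
$$C\big(\|u_{\le k/16}\|_\infty\|\nabla Q_{>k/16}\|+k^{1/2}\|u_{>k/16}\|\,\|\nabla Q\|_6\big).$$
Finally, with $a'=a_{\le k/16}$ and $a''=a-a'$,
\begin{equation}\label{comm}
\begin{split}
(a\,\partial W)_k-a\,\partial W_k={}&\big[(a'\partial W)_k-a'\partial W_k\big]-a''\partial W_k+(a''\partial W_{\le k})_k\\
&+\partial(a''W_{>k})_k-\big((\partial a'')W_{>k}\big)_k.
\end{split}
\end{equation}
The bracket involves only the modes of $W$ with $k/4\le|p|\le4k$. The usual kernel estimate for a commutator bounds it by $C\|\nabla a'\|_\infty\|W_{>k/16}\|$. The next three terms are at most $Ck^{1/2}\|a''\|_\infty N_k$, and the last one is at most $Ck^{3/2}\|\nabla a''\|\,\|W_{>k}\|$. This proves \eqref{p4}.
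\end{proof}

Write the momentum equation as
$$\partial_tu=\PP\Dv\cF,\qquad\cF=\mu\nabla u-u\otimes u-\nabla Q\otimes\nabla Q-S_Q^*H,$$
and set
$$\Xi_k=h+\sigma hN_k+k^{1/2}\sigma^2N_k.$$
Lemma \ref{products} and \eqref{coef} imply
\begin{equation}\label{dt}
\|\partial_tQ_k\|\le C\Xi_k,\qquad\|\partial_tQ_{\le k}\|+\|\cF_{\le k}\|\le C\big(\Xi_k+k^{1/2}N_k^2\big).
\end{equation}
In particular each Fourier mode of $(u,Q)$ is absolutely continuous in time, with derivative bounded in $L^{4/3}_{\rm loc}$. This justifies the computations below on dyadic blocks.

The next lemma takes the place of the local energy inequality.

\begin{Lemma}\label{lei}
If $s$ is admissible and $t>s$, then
\begin{align*}
N_k(t)^2+2k\int_s^t\|H\|^2\le{}&N_k(s)^2+2k\int_{\T}\big(F(Q(s))-F(Q(t))\big)\,dx\\
&+Ck^{3/2}\int_s^tN_k\big(\Xi_k+k^{1/2}N_k^2\big).
\end{align*}
\end{Lemma}

\begin{proof}
We have $N_k^2=k\|W\|^2-k\sum_p\psi(p)|\widehat W(p)|^2$, where $0\le\psi\le1$ and $\psi(p)=0$ for $|p|\ge k$. Apply \eqref{energy} to the first term. For the second term, use
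$$\Big|\frac d{dt}\sum_p\psi(p)|\widehat W(p)|^2\Big|\le C\|\nabla W_{\le k}\|\big(\|\cF_{\le k}\|+\|\partial_tQ_{\le k}\|\big)$$
together with \eqref{Nbound} and \eqref{dt}.
\end{proof}

\section{Compactness and global existence of weak solutions}

\subsection{A hidden dissipation for the velocity}

We first study the ellipticity of the operator $u\mapsto S_Q\nabla u$. Note that $\gamma$ is locally Lipschitz.

\begin{Lemma}\label{algebra}
If $Q\in\cA$, or if $\xi=0$ and $Q$ has three distinct eigenvalues, then $\gamma(Q)>0$.
\end{Lemma}

\begin{proof}
Suppose that $S_QZ=0$, where $Z=v\otimes w$ and $v,w$ are orthonormal. Then $\tr Z=0$ and $|D|=|\omega|\ne0$. If $Q\in\cA$, then $M>0$ and
$$0=\tr(M^{-1}S_QZ)=-6\xi\tr(QZ).$$
Thus in both cases the last term of $S_QZ$ vanishes. In an eigenbasis of $M$ we obtain
$$\xi(m_i+m_j)D_{ij}=(m_i-m_j)\omega_{ij}.$$
This gives $|D|<|\omega|$ in the first case and $\omega=0$ in the second. Both are impossible.
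\end{proof}

\begin{Lemma}\label{garding}
Let $\bQ:\T\to\So$ satisfy $\|\nabla\bQ\|_\infty\le\ell$, where $\ell\ge1$. If $v$ is divergence free and has spectrum in $\{j/2\le|p|\le2j\}$, then
$$j^2\|\gamma(\bQ)v\|^2\le C\big(\|S_{\bQ}\nabla v\|^2+\ell j\|v\|^2\big),$$
where $C$ depends only on $\xi$ and on a bound for $\|\bQ\|_\infty$.
\end{Lemma}

\begin{proof}
We may assume $\ell\le j$. For fixed $y$, Plancherel's identity gives
$$\gamma(\bQ(y))\|\nabla w\|\le\|S_{\bQ(y)}\nabla w\|+C\|\Dv w\|,\quad\forall w\in H^1.$$
Let $r=(\ell j)^{-1/2}$, and choose $\phi\in C_0^\infty(B_{r/4})$ with $\|\phi\|=1$ and $\|\nabla\phi\|\le C/r$. Apply the inequality to $w=\phi(\cdot-y)v$, and take the $L^2$-norm in $y$. Since $|\bQ(x)-\bQ(y)|\le r\ell$ on the support of $w$, we get
$$\|\gamma(\bQ)\nabla v\|\le\|S_{\bQ}\nabla v\|+C(r\ell j+r^{-1})\|v\|.$$
The field $v$ is the convolution of $\nabla v$ with a kernel whose $L^1$-norm is $O(j^{-1})$ and whose first absolute moment is $O(j^{-2})$. Hence $j\|\gamma(\bQ)v\|\le C\|\gamma(\bQ)\nabla v\|+C\ell\|v\|$, and the lemma follows.
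\end{proof}

\begin{Lemma}\label{hidden}
Assume that $Q$ is bounded, and let constants depend on this bound. For $0\le s<t$,
\begin{equation}\label{tail}
\int_s^t\|\gamma(Q)u_{>K}\|^2\le CK^{-1/2}(1+t-s).
\end{equation}
If in addition $\gamma(Q)\ge c>0$, then $\int_s^t\|u\|_{H^{1/2}}^2\le C(1+t-s)$.
\end{Lemma}

\begin{proof}
Fix $j\ge2$. Write $\beta=\beta_j=j^{-1/2}h$, $N=N_j$ and $\bQ=Q_{\le j}$. Then
$$\|Q-\bQ\|_\infty+\|Q_j\|_\infty\le C\min\{1,\beta\},\qquad\|\nabla\bQ\|_\infty\le Cj\beta,$$
$$\|Q_j\|\le Cj^{-3/2}\min\{\beta,N\},\qquad\|\nabla u_j\|\le Cj^{1/2}N.$$
By interpolation, $\|Q_j\|_6\le Cj^{-1/2}\min\{\beta,\beta^{1/3}\}$. From Lemma \ref{products}, \eqref{dt} and \eqref{Ncomp} we obtain
\begin{align*}
\|\partial_tQ_j-S_{\bQ}\nabla u_j\|&\le Cj^{1/2}\beta(1+N),\\
\|\nabla\partial_tu_j\|&\le Cj^{5/2}(\beta+\beta N+N+N^2),\\
\|\partial_t\bQ\|_3\le C\sum_{k\le j}k^{1/2}\Xi_k&\le Cj(\beta+\beta N+N).
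\end{align*}
Therefore the bounded function $X=\langle Q_j,S_{\bQ}\nabla u_j\rangle$ satisfies
$$\big|X'-\|S_{\bQ}\nabla u_j\|^2\big|\le Cj(\beta+\beta^{4/3})(1+N^2).$$
By Lemma \ref{garding}, $j^2\|\gamma(Q)u_j\|^2\le C\|S_{\bQ}\nabla u_j\|^2+Cj\beta N^2$. Integrating in time,
\begin{equation}\label{hid}
\int_s^t\|\gamma(Q)u_j\|^2\le\frac C{j^2}+\frac Cj\int_s^t(\beta_j+\beta_j^{4/3})(1+N_j^2).
\end{equation}
Since $1+N_j^2\le Cj$, the right hand side is at most $Cj^{-1/2}(1+t-s)$. Summing the square roots over $j>K$ proves \eqref{tail}.

Now assume $\gamma(Q)\ge c$, and set $Y_K=\sum_p\min\{\langle p\rangle,K\}|\widehat W(p)|^2\le CK$. We have
$$\frac{\min\{j,K\}}jN_j^2\le Y_K\le Ch^2+C\sum_{j\ge2}\min\{j,K\}\|u_j\|^2.$$
Multiply \eqref{hid} by $\min\{j,K\}$ and sum over $j$. At each time, split the sum on the right at $j=\Lambda h^2$, where $\Lambda\ge1$. The lower part is at most
$$C\sum_{j\le\Lambda h^2}\big(j^{1/2}h+j^{1/3}h^{4/3}\big)\le C_\Lambda h^2,$$
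and the upper part is at most $C\Lambda^{-1/2}(1+Y_K)$. For large $\Lambda$ this yields $\int_s^tY_K\le C(1+t-s)$. Let $K\to\infty$.
\end{proof}

\subsection{Passage to the limit}

\begin{Lemma}\label{limit}
Let $(u^n,Q^n)$ be as in Theorem \ref{general}. Along a subsequence, $(u^n,Q^n)(t)\rightharpoonup(u,Q)(t)$ in $L^2\times H^1$, locally uniformly in $t$. On bounded time intervals, $Q^n\to Q$ in $L^2_t(H^1\cap L^\infty)_x$, and $(\nabla^2Q^n,f(Q^n))\rightharpoonup(\nabla^2Q,f(Q))$ in $L^2_{t,x}$.

If the initial data do not depend on $n$ and $u^n\to u$ in $L^2_{t,x}$ on bounded time intervals, then $(u,Q)$ is a Leray-Hopf solution with viscosity $\mu$.
\end{Lemma}

\begin{proof}
The Fourier modes are equicontinuous by \eqref{dt}. This gives the first assertion, and also $Q^n\to Q$ in $C_tL^2_x$. By Lemma \ref{hH} and interpolation, $Q^n\to Q$ in $L^2_tH^{7/4}_x$. Fatou's lemma gives $\int F(Q(t))\le E_0$, so $Q\in\cU$ a.e. Hence $f(Q^n)\to f(Q)$ in measure, and weakly in $L^2_{t,x}$.

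If $u^n\to u$ strongly, these convergences allow us to pass to the limit in each term of \eqref{e}. By convexity,
$$|F(Q^n)-F(Q)|\le\big(|f(Q^n)|+|f(Q)|\big)|Q^n-Q|+\frac\kappa2|Q^n-Q|^2.$$
Thus $E(u^n,Q^n)(s)\to E(u,Q)(s)$ for a.e. $s$, along a subsequence. Lower semicontinuity now gives \eqref{energy}.
\end{proof}

Existence for positive viscosity is standard, cf. \cite{ADL,Wilkinson}. We recall the construction because we need \eqref{energy} for a.e. $s$.

\begin{Lemma}\label{viscous}
If $\mu>0$, then a Leray-Hopf solution exists for all data of finite energy.
\end{Lemma}

\begin{proof}
Suppose first that $F=F_{\rm LdG}$, or that $f$ is globally Lipschitz and $F\ge|Q|^2-C$. Let $\Pi$ be the orthogonal projection onto finitely many Fourier modes. In its range solve, with $H=\Delta Q-\Pi f(Q)$ and projected initial data,
\begin{align*}
\partial_tQ&=\Pi(S_Q\nabla u-u\cdot\nabla Q)+H,\\
\partial_tu&=\mu\Delta u-\Pi\PP\big(u\cdot\nabla u+H:\nabla Q+\Dv S_Q^*H\big).
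\end{align*}
These ordinary differential equations satisfy \eqref{energy} with equality, and the proof of Lemma \ref{hH} bounds $Q$ in $L^2_tH^2_x$. Since $u$ is bounded in $L^2_tH^1_x$, the Aubin-Lions lemma makes it compact in $L^2_{t,x}$. We pass to the limit as in Lemma \ref{limit}. In the limit, $H:\nabla Q$ and $\Dv(\nabla Q\otimes\nabla Q)$ differ by a gradient.

For a singular potential, apply this to
$$F^l(Q)=\inf_{Q'}\big\{G(Q')+l|Q-Q'|^2\big\}-\frac\kappa2|Q|^2,$$
with gradient $f^l$. These functions increase to $F$, and $F^l\ge|Q|^2-C$ uniformly for large $l$. The solutions $(u^l,Q^l)$ have the same compactness, and $f^l(Q^l)$ is bounded in $L^2_{t,x}$. By maximal monotonicity of $\partial G$, the weak limit of $f^l(Q^l)$ is $f(Q)$. Monotonicity in $l$ gives $\liminf\int F^l(Q^l(t))\ge\int F(Q(t))$ for all $t$. Finally,
$$F^l(Q^l)\le F(Q)+|f^l(Q^l)||Q^l-Q|+\frac\kappa2|Q^l-Q|^2,$$
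so the energies converge for a.e. $s$ along a subsequence. This gives \eqref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general} (ii) and (iii)]
By Lemma \ref{limit}, $\gamma(Q^n)\to\gamma(Q)$ in $L^2_tL^\infty_x$. Since $u^n$ is bounded in $L^\infty_tL^2_x$, \eqref{tail} gives
$$\limsup_{n\to\infty}\int_0^T\|\gamma(Q)u^n_{>K}\|^2\le CK^{-1/2}(1+T).$$
By lower semicontinuity the same bound holds for $u$. As $u^n_{\le K}\to u_{\le K}$ uniformly, (ii) follows.

If $\overline\cU\subset\cA$, then $\gamma\ge c>0$ on $\cU$ by Lemma \ref{algebra}. The estimate in (iii) is then Lemma \ref{hidden}. For existence, take the solutions of Lemma \ref{viscous} with $\mu_n\to0$, and apply (ii) and Lemma \ref{limit}.
\end{proof}

\section{Maximum principles and separation}

This section contains two criteria for nondegeneracy. An \emph{equilibrium} is a map $Q\in H^2(\T,\So)$ with $F(Q)\in L^1$ and $\Delta Q=f(Q)$ a.e. The first lemma is a familiar maximum principle, cf. \cite{BM,DHW}.

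\begin{Lemma}\label{equil}
Under the assumptions of Theorem \ref{eventual}, every equilibrium takes all its values in $\cU\cap\cA$.
\end{Lemma}

\begin{proof}
Let $F$ be singular. Applying the convexity of $G$ to second differences, we obtain in the sense of distributions
$$\Delta\big(G(Q)\big)\ge G'(Q):\Delta Q=|G'(Q)|^2-\kappa Q:G'(Q)\ge-C.$$
Since $G(Q)\in L^1$, the mean value inequality shows that $G(Q)$ is essentially bounded. As $Q$ is continuous, its range is a compact subset of $\cU$.

If $F=F_{\rm LdG}$, then $Q$ is smooth, and $\tr(Q^3)\le|Q|^3/\sqrt6$ gives
$$\frac12\Delta|Q|^2\ge|Q|^2\Big(\mathsf a-\frac{\mathsf b}{\sqrt6}|Q|+\mathsf c|Q|^2\Big).$$
Hence $|Q|\le\sqrt{2/3}\,s_+$. It follows that $m_i\ge\frac13(1-2s_+)>0$, and that for $i\ne j$,
$$|m_i-m_j|\le\frac2{\sqrt3}s_+,\qquad m_i+m_j\ge\frac23(1-s_+).$$
Thus $Q$ takes its values in $\cA$.
\end{proof}

\begin{Lemma}\label{separation}
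Let $F$ be a singular potential satisfying \eqref{barrier} with $q\ge3$.
\begin{enumerate}
\item[(i)] If a map $Q\in H^2$ has $Q\in\cU$ a.e. and $f(Q)\in L^2$, then $Q(\T)\subset\cU$.
\item[(ii)] Let $\frac{3q+15}{5q+9}<\vartheta\le1$ and $t_0>0$. If a Leray-Hopf solution satisfies $\int_{t_0-\tau}^{t_0+\tau}h^2=O(\tau^\vartheta)$ as $\tau\to0$, then $Q(t_0)$ is continuous with values in $\cU$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $d(x)=\dist(Q(x),\partial\cU)$ attain its minimum $d_0$ at $x_0$. By \eqref{barrier} and Morrey's inequality,
$$\int_{\T}d^{-2q}\le Ch^2,\qquad d(x)\le d_0+Ch|x-x_0|^{1/2}.$$
Since $q\ge3$, this excludes $d_0=0$ and proves (i). If $q>3$, integration over a ball of radius $c(d_0/h)^2$ gives
\begin{equation}\label{sep}
d_0\ge c\,h^{-4/(q-3)}.
\end{equation}

For (ii), put $\delta=\frac{1-\vartheta}2<\frac{q-3}{5q+9}<\frac15$. For large $k$, let $\tau=k^{-3/(1+\delta)}$, and choose $s$ with $|s-t_0|\le\tau$ and $h(s)\le C\tau^{-\delta}$. By \eqref{dt} and \eqref{Ncomp}, $\|\partial_tQ_j\|_\infty\le C(j^{5/2}+j^2h)$. Together with \eqref{bern} at time $s$, this gives, for $j\in\{k/2,k\}$,
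$$\|Q_{\le j}(t_0)-Q(s)\|_\infty\le C\big(k^{5/2}\tau+k^2\tau^{1-\delta}+k^{-1/2}\tau^{-\delta}\big)\le C\tau^{(1-5\delta)/6}.$$
In particular $\|Q_k(t_0)\|_\infty$ obeys the same bound, which is a negative power of $k$. Summing over higher frequencies, we see that $Q(t_0)$ is continuous and
$$\|Q(t_0)-Q(s)\|_\infty\le C\tau^{(1-5\delta)/6}.$$
By \eqref{sep}, $Q(s)$ stays at distance at least $c\tau^{4\delta/(q-3)}$ from $\partial\cU$. Since $\frac{4\delta}{q-3}<\frac{1-5\delta}6$, the conclusion follows for large $k$.
\end{proof}

\section{Partial regularity, Part I}

In this section we prove an $\eps$-regularity criterion that is uniform in $\mu$. Fix a compact set $\cK\subset\cU\cap\{\gamma>0\}$ and a \emph{time independent} map $\bQ\in C^1(\T,\cK)$. Constants may now also depend on $\cK$. When we say that a frequency is \emph{large}, the threshold may in addition depend on $\|\nabla\bQ\|_\infty$.

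The dyadic blocks solve
\begin{equation}\label{block}
\begin{cases}
\partial_tQ_j=\Delta Q_j+S_Q\nabla u_j+r_j,\\
\partial_tu_j=\mu\Delta u_j-\PP\Dv\big(S_Q^*\Delta Q_j+r_j'+r_j''\big),
\end{cases}
\end{equation}
where
\begin{align*}
r_j&=(S_Q\nabla u)_j-S_Q\nabla u_j-(u\cdot\nabla Q)_j-(f(Q))_j,\\
r_j'&=(S_Q^*\Delta Q)_j-S_Q^*\Delta Q_j-(S_Q^*f(Q))_j,\\
r_j''&=(u\otimes u+\nabla Q\otimes\nabla Q)_j.
\end{align*}
For a number $\eta\in(0,1)$, to be fixed in the next lemma, put
$$e=\big(\|Q-\bQ\|_\infty-\eta\big)_+,\qquad X_j=\langle Q_j,S_{\bQ}\nabla u_j\rangle,$$
$$\rho_j=\|r_j\|+\|r_j'\|+(e+e^2)\,j\|W_j\|.$$

\begin{Lemma}\label{linear}
There is $\eta\in(0,1)$, with $3\eta<\dist(\cK,\partial\cU)$, such that for large $j$ and a.e. time,
\begin{equation}\label{cross}
cj^2\|W_j\|^2\le X_j'+C\big(\|\Delta Q_j\|^2+j\|W_j\|\rho_j+\|\Delta Q_j\|\,\|r_j''\|\big).
\end{equation}
Moreover, for all $s<t$,
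\begin{equation}\label{duhamel}
\|W_j(t)\|\le Ce^{-cj^2(t-s)}\|W_j(s)\|+Cj\int_s^te^{-cj^2(t-t')}\big(\rho_j+\|r_j''\|\big)\,dt'.
\end{equation}
\end{Lemma}

\begin{proof}
We have $\|S_Q-S_{\bQ}\|_\infty\le C(\eta+e+e^2)$, with $C$ independent of $\eta$. Since $\partial_tu_j$ has spectrum in $\{|p|\le2j\}$, \eqref{block} gives
\begin{align*}
\|\partial_tQ_j-S_{\bQ}\nabla u_j\|&\le\|\Delta Q_j\|+C\eta j\|W_j\|+C\rho_j,\\
\|\nabla\partial_tu_j\|&\le Cj^2\big(j\|W_j\|+\rho_j+\|r_j''\|\big).
\end{align*}
Using $j^2\|Q_j\|\le C\|\Delta Q_j\|$, we obtain
$$X_j'\ge\|S_{\bQ}\nabla u_j\|^2-Cj\|W_j\|\big(\|\Delta Q_j\|+\eta j\|W_j\|+\rho_j\big)-C\|\Delta Q_j\|\,\|r_j''\|.$$
By Lemma \ref{garding}, $\|S_{\bQ}\nabla u_j\|^2+\|\Delta Q_j\|^2\ge cj^2\|W_j\|^2$ for large $j$. Young's inequality gives \eqref{cross} if $\eta$ is small.

Next, test \eqref{block} with $(-\Delta Q_j,u_j)$. The two terms containing $S_Q$ cancel, so
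$$\frac d{dt}\|W_j\|^2+2\|\Delta Q_j\|^2\le Cj\|W_j\|\big(\rho_j+\|r_j''\|\big).$$
Since $|X_j|\le C\|W_j\|^2$, the function $L_j=\|W_j\|^2-c_1X_j$ is comparable to $\|W_j\|^2$ for a small $c_1>0$. By \eqref{cross}, it satisfies
$$L_j'+cj^2L_j\le CjL_j^{1/2}\big(\rho_j+\|r_j''\|\big),$$
which implies \eqref{duhamel}.
\end{proof}

Given a time $t_*$, a frequency $k$ and a number $R>0$, define
$$\tau(k,R)=\frac1{k^2(1+R)},\qquad I(k,R)=\{t:\ |t-t_*|\le\tau(k,R)\},$$
$$B(k,R)^2=\frac1k\,\mean{I(k,R)}h^2.$$
We come to the decay lemma. There is no upper bound on $R$ in its hypotheses.

\begin{Lemma}\label{decay}
There are a dyadic number $A\ge16$ and constants $\eps_0\in(0,1)$, $C_0>0$ with the following property. Let $k$ be large, $R\ge k^{-1/4}$, and $I=I(k,R)\subset(0,\infty)$. Assume that
\begin{equation}\label{hyp}
\sup_I\|Q_{\le k}-\bQ\|_\infty\le\eta,\qquad\sup_IN_k\le R,\qquad B:=B(k,R)\le\min\{\eps_0,R\}.
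\end{equation}
Then
\begin{enumerate}
\item[(i)] $\|Q_{\le Ak}-Q_{\le k}\|_\infty\le C_0B^{1/2}$ on $I$;
\item[(ii)] $N_{Ak}\le R/2$ on $I(Ak,R/2)$;
\item[(iii)] if $R\le1$, then $B(Ak,R/2)\le R/2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The constants $\theta$, $A$, $\delta$, $A'$, $R_*$, $\eps_0$ below are chosen in this order, and then $k$ is taken large. Here $\theta\le\frac12$. A constant $C$ without subscript is independent of all of them. Write
$$\tau=\tau(k,R),\qquad k'=Ak,\qquad\beta=k^{-1/2}h,\qquad b=\beta+\beta^2.$$
The means of $\beta$ and $b$ over $I$ are at most $B$ and $2B$. By \eqref{bern}, $\|Q_{>k}\|_\infty\le C\beta$. Hence on $I$,
$$e\le C\beta,\qquad\sigma^2\le C(1+b),\qquad\sigma h\le Ck^{1/2}b.$$
If $C\beta\le\eta$, then $Q$ is within $2\eta$ of $\cK$, and $g\le C$. Since always $g\le h$, we get
\begin{equation}\label{g}
g\le k^{1/2}\beta\qquad\text{and}\qquad g\le C(1+k^{1/2}\beta^2).
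\end{equation}
Moreover $k\sum_{j\ge k}\|W_j\|^2\le CR^2$, and $N_j\le(j/k)^{1/2}R$ for $j\ge k$. So Lemma \ref{products} gives, for $j\ge k$,
\begin{equation}\label{rem}
\rho_j\le C\big(bj\|W_j\|+j^{1/2}bR+g\big),\qquad\|r_j''\|\le Cj^{3/2}k^{-1}R^2.
\end{equation}
For $k\le j\le k'$ we have $\Xi_j\le C_Ak^{1/2}(\beta+bR+R)$. Using $k^2\tau(1+R)=1$ and \eqref{hyp}, we find for such $j$ and every interval $J\subset I$ that
\begin{equation}\label{short}
k^{3/2}\int_J\big(\Xi_j+j^{1/2}N_j^2\big)\le C_A\Big[\Big(\frac{|J|}\tau\Big)^{1/2}+\eps_0\Big]R.
\end{equation}

\smallskip
\noindent{\it Step 1. Proof of (i).} For $k<j\le k'$, let $z=\min\{1,j^{3/2}\|Q_j\|\}$. Then $z\le C\beta$, and $|z'|\le C_A\tau^{-1}(1+b)$ by \eqref{dt}. Therefore
$$\sup_Iz^2\le\mean Iz^2+2\int_Iz|z'|\le C_AB.$$
For small $\eps_0$ the right hand side is less than $1$, and (i) follows from Bernstein's inequality. We also require $C_0\eps_0^{1/2}\le1$.

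\smallskip
\noindent{\it Step 2. High frequencies are small on average.} Let $I'=\{|t-t_*|\le\tau/2\}$. We claim that for $K\ge k$,
\begin{equation}\label{average}
\mean{I'}k\sum_{j\ge K}\|W_j\|^2\le C\Big(BR^2+\frac kKBR\Big).
\end{equation}
Choose a cutoff $0\le\chi\le1$ supported in $I$, with $\chi=1$ on $I'$ and $|\chi'|\le C/\tau$. Multiply \eqref{cross} by $kj^{-2}\chi$, integrate, and move the derivative from $X_j$ onto $\chi$. Since $\|\Delta Q_j\|\le Ck^{1/2}\beta$, the resulting integrands are bounded, by \eqref{g} and \eqref{rem}, as follows:
\begin{align*}
kj^{-2}\tau^{-1}|X_j|&\le C(k/j)^3\beta R(1+R),\\
kj^{-2}\|\Delta Q_j\|^2&\le C(k/j)^2\beta^2,\\
kj^{-1}\|W_j\|\rho_j&\le C\big(bk\|W_j\|^2+(k/j)^{1/2}bR^2+(k/j)\beta R\big),\\
kj^{-2}\|\Delta Q_j\|\,\|r_j''\|&\le C(k/j)^{1/2}\beta R^2.
\end{align*}
Summing over $j\ge K$ and using $B^2\le BR$ proves \eqref{average}.

\smallskip
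\noindent{\it Step 3. Decay at most times.} We show that $A=A(\theta)$ can be fixed so that, for any $\delta>0$ and all sufficiently small $\eps_0$,
\begin{equation}\label{most}
\Big|\Big\{s\in I':\ N_{k'}(s)^2>\frac12\theta^2R^2\Big\}\Big|\le\frac12\delta\tau.
\end{equation}
Treating the modes with $|p|\le k$ separately, we have
\begin{equation}\label{split}
N_{k'}^2\le A^{-1/2}R^2+C\sum_{j\ge k}\min\big\{A,A^{-1/2}(j/k)^{3/2}\big\}\,k\|W_j\|^2.
\end{equation}

Suppose first that $R\le R_*\le1$, so that $\tau\ge\frac12k^{-2}$. Let $A'$ be dyadic. Apply \eqref{duhamel} from the time $t_*-\tau$, using \eqref{rem}, the second bound in \eqref{g}, $B\le R$ and $k^{-1/2}\le R^2$. We obtain
$$k^{1/2}\|W_j\|\le C\exp\big(-c(j/k)^2\big)R+C_{A'}R^2\quad\text{on }I',\qquad k\le j<A'k.$$
Thus on $I'$,
$$N_{k'}^2\le\big(CA^{-1/2}+C_{A'}R_*^2\big)R^2+CAk\sum_{j\ge A'k}\|W_j\|^2.$$
Fix $A\ge16$ with $CA^{-1/2}\le\theta^2/8$, where we may assume $C\ge1$. By \eqref{average}, the last term has mean at most $CA(\eps_0+1/A')R^2$. Choose $A'$ large in terms of $\theta,A,\delta$, and then choose $R_*$ with $C_{A'}R_*^2\le\theta^2/8$. For small $\eps_0$, Chebyshev's inequality gives \eqref{most}.

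If $R>R_*$, use \eqref{average} with $K=k$. The second term on the right of \eqref{split} then has mean at most $CA\eps_0R_*^{-1}R^2$. So \eqref{most} again holds for small $\eps_0$.

\smallskip
\noindent{\it Step 4. Proof of (ii).} Call $s\in I'$ \emph{good} if it is admissible and
$$N_{k'}(s)^2\le\frac12\theta^2R^2,\qquad\|Q(s)-\bQ\|_\infty\le2\eta.$$
The last condition fails on a set of measure at most $C\eps_0^2\tau$. Hence, for small $\eps_0$, every subinterval of $I'$ of length $\delta\tau$ contains a good time.

Let $s$ be good and $t\in I$. By \eqref{dt} and \eqref{short},
$$\|Q(t)-Q(s)\|\le2\sup_I\|Q_{>k}\|+\int_I\|\partial_tQ_{\le k}\|\le C_Ak^{-3/2}R.$$
As $|f(Q(s))|\le C$ and $Q$ is bounded in $L^2$, the convexity of $G$ yields
\begin{equation}\label{pot}
k'\int_{\T}\big(F(Q(s))-F(Q(t))\big)\le Ck'\|Q(t)-Q(s)\|\le C_Ak^{-1/4}R^2,
\end{equation}
where we used $R\ge k^{-1/4}$. No information on $f(Q(t))$ is needed here.

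Take $\delta\le A^{-2}$. If $|t-t_*|\le\tau/4$, choose a good $s\in(t-\delta\tau,t)$. Apply Lemma \ref{lei} at frequency $k'$, with $N_{k'}\le A^{1/2}R$, \eqref{short} and \eqref{pot}. We get
\begin{equation}\label{all}
N_{k'}(t)^2\le\frac12\theta^2R^2+C_A\big(k^{-1/4}+\delta^{1/2}+\eps_0\big)R^2\le\theta^2R^2,
\end{equation}
if $\delta$ and $\eps_0$ are small and $k$ is large. The number $\tau'=\tau(k',R/2)$ satisfies $A^{-2}\tau\le\tau'\le2A^{-2}\tau$, so (ii) follows.

\smallskip
\noindent{\it Step 5. Proof of (iii).} Let $R\le1$. Choose a good $s\in(t_*-2\tau',t_*-\tau')$, and put
$$t=t_*+\tau',\qquad\widetilde\beta=(k')^{-1/2}h,\qquad Y=(k')^2\int_s^t\widetilde\beta^{\,2}.$$
By (i) and \eqref{bern}, $\sigma\le C(1+\widetilde\beta)$. By \eqref{all}, $N_{k'}\le\theta R\le1$ on $[s,t]$. Hence
$$\Xi_{k'}+(k')^{1/2}N_{k'}^2\le C(k')^{1/2}\big(\widetilde\beta+(1+\widetilde\beta^{\,2})\theta R\big).$$
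Since $t-s\le3(k')^{-2}$, Lemmas \ref{hH} and \ref{lei} and \eqref{pot} give
$$Y\le C\big(\theta^2R^2+\theta RY^{1/2}+\theta^2Y\big)+C_Ak^{-1/4}R^2+C/k'.$$
Note that $1/k'\le k^{-1/2}R^2$. If $\theta$ is small and $k$ is large, we conclude that $Y\le C\theta^2R^2\le R^2/4$. This is the condition that fixes $\theta$, and it does not involve $A$. Since $2(k')^2\tau'\ge1$, we have $B(k',R/2)^2\le Y$. This proves (iii).
\end{proof}

We now iterate, starting from the bound on $N_k$ that is supplied by the energy alone.

\begin{Lemma}\label{epsreg}
There is $\eps_1>0$ such that, for every large $k$, there is $\tau_*\in(0,k^{-2})$ with the following property. Assume that $t_0>k^{-2}$ and
\begin{equation}\label{small}
\|Q_{\le k}(t_0)-\bQ\|_\infty\le\frac\eta4,\qquad\int_{t_0-\tau}^{t_0+\tau}h^2\le\eps_1\tau^{3/5}\quad\text{for }\tau_*\le\tau\le k^{-2}.
\end{equation}
Then $(u,Q)$ is smooth and $|Q-\bQ|\le\eta$ for $|t-t_0|\le\tau_*/2$. The number $\tau_*$, and the bounds for all derivatives of $(u,Q)$ on this interval, are independent of $\mu$ and of the solution.
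\end{Lemma}

\begin{proof}
{\it Step 1. A subcritical bound.} With $\Lambda\ge\max\{1,\sqrt{2E_0}\}$, set
$$k_n=A^nk,\qquad R_n=2^{-n}\Lambda k^{1/2},\qquad\tau_n=\tau(k_n,R_n).$$
Then $R_n\ge k_n^{-1/4}$, the $\tau_n$ decrease, $2\tau_0\le k^{-2}$, and $N_k\le R_0$ at all times.

As long as $\|Q_{\le k}-\bQ\|_\infty\le\eta$, we have by \eqref{dt} and \eqref{Ncomp}
$$\|\partial_tQ_{\le k}\|_\infty\le C\sum_{j\le k}j^{3/2}\Xi_j\le C\big(k^{5/2}+k^{3/2}h^2\big).$$
Since $\tau_0\le\Lambda^{-1}k^{-5/2}$, the integral of the right hand side over $|t-t_0|\le2\tau_0$ is at most $C(\Lambda^{-1}+\eps_1)$. Here we use \eqref{small}; the number $\tau_*$ will be at most $\tau_0$. Fix $\Lambda$ large. For small $\eps_1$, a continuity argument gives
\begin{equation}\label{start}
\|Q_{\le k}(t)-\bQ\|_\infty\le\frac\eta2\quad\text{for }|t-t_0|\le2\tau_0.
\end{equation}

Choose $0<\overline R\le\eps_0$ with $C_0\sum_{i\ge0}(2^{-i}\overline R)^{1/2}\le\eta/4$. Let $n_*$ be the first index with $R_n\le\overline R$, and put $\tau_*=\tau_{n_*}$. Fix any $t_*$ with $|t_*-t_0|\le\tau_*$, and let $B_n=B(k_n,R_n)$. For $n\le n_*$, \eqref{small} implies
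$$B_n^2\le\eps_1k_n^{-1}\tau_n^{-2/5}=\eps_1k_n^{-1/5}(1+R_n)^{2/5}\le\eps_1(2\Lambda)^{2/5}A^{-n/5}.$$
So we can fix $\eps_1$, independently of $k$, such that
$$B_n\le\overline R/2\le\min\{\eps_0,R_n\}\quad(n\le n_*),\qquad C_0\sum_{n\le n_*}B_n^{1/2}\le\frac\eta4.$$

We claim that \eqref{hyp} holds for $(k_n,R_n)$, for all $n$. This follows by induction from Lemma \ref{decay}. Part (ii) propagates the bound on $N_{k_n}$. For $n\ge n_*$, part (iii) propagates $B_n\le R_n\le\eps_0$. By part (i) and our choices, the increments of $Q_{\le k_n}$ add up to at most $\eta/2$, so \eqref{start} gives the first condition in \eqref{hyp}.

In particular $N_{k_n}(t_*)\le2^{-n}R_0$ for all $n$. With $\alpha=\frac12\log_A2$, we conclude that
$$\|W(t_*)\|_{H^{1/2+\alpha}}\le C_k,\qquad\|Q(t_*)-\bQ\|_\infty\le\eta\qquad\text{for }|t_*-t_0|\le\tau_*.$$

\smallskip
\noindent{\it Step 2. Higher regularity.} On this interval $e=0$, and $Q$ stays in a compact subset of $\cU$. Suppose that $W$ is bounded in $H^s$ on a subinterval, where $s\ge\frac12+\alpha$. Then $S_Q$, $f(Q)$ and $S_Q^*f(Q)$ are bounded in $H^{s+1}\subset C^\alpha$, and
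$$\|W_{\le j}\|_\infty\le Cj^{1-\alpha},\qquad\|W_{>j/16}\|\le Cj^{-s}.$$
The product of two factors $W_{\le j/16}$ does not contribute to the $j$-th block. Hence
$$\|(W\otimes W)_j\|\le C\big(j^{1-\alpha-s}+j^{3/2-2s}\big)\le Cj^{1-\alpha-s}.$$
Now use \eqref{comm} at frequency $j$, with $a=S_Q$ or $a=S_Q^*$. We have
$$\|\nabla a'\|_\infty+j\|a''\|_\infty\le Cj^{1-\alpha},\qquad j\|a''\|+\|\nabla a''\|\le Cj^{-s}.$$
So each of the five terms in \eqref{comm} is $O(j^{1-\alpha-s})$ in $L^2$; for the third one, use $\|a''\|\,\|\nabla W_{\le j}\|_\infty$. Therefore $\rho_j+\|r_j''\|\le Cj^{1-\alpha-s}$.

By \eqref{duhamel}, $\|W_j\|\le Cj^{-s-\alpha}$ away from the left endpoint of the subinterval. Thus $W$ is bounded there in $H^{s+\alpha/2}$. Iteration bounds all spatial derivatives for $|t-t_0|\le\tau_*/2$. The equations then bound all time derivatives.
\end{proof}

\section{Partial regularity, Part II}

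Condition \eqref{small} involves one frequency cutoff and a compact range of time scales. It is therefore stable under weak convergence, and this allows us to complete the proofs.

\begin{proof}[Proof of Theorem \ref{general} (i)]
Take the subsequence of Lemma \ref{limit}, and let $h^n$ be the function $h$ of the $n$-th solution. By Lemma \ref{hH}, we may assume that $(h^n)^2\,dt$ converges weakly to a Radon measure $\nu$ on $[0,\infty)$. Define
$$\mathcal T=\Big\{t>0:\ \limsup_{\tau\to0}\tau^{-3/5}\nu([t-\tau,t+\tau])>0\Big\}.$$
By Vitali's covering lemma, the set where this upper limit exceeds a given positive number has locally finite $\mathcal H^{3/5}$-measure. Hence $\dim_{\mathcal H}\mathcal T\le\frac35$.

Let $t_0\in(0,\infty)\setminus\mathcal T$ be nondegenerate. Choose a compact neighborhood $\cK$ of the range of $Q(t_0)$ inside $\cU\cap\{\gamma>0\}$. This determines $\eta$ and $\eps_1$. Since $Q(t_0)$ is continuous, $Q_{\le k}(t_0)\to Q(t_0)$ uniformly. Choose $\bQ\in C^1(\T,\cK)$ within $\eta/16$ of $Q(t_0)$. Then choose $k$ so large that Lemma \ref{epsreg} applies, $t_0>k^{-2}$, and
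$$\|Q_{\le k}(t_0)-\bQ\|_\infty\le\frac\eta8,\qquad\nu([t_0-\tau,t_0+\tau])\le\frac{\eps_1}4\tau^{3/5}\quad(0<\tau\le k^{-2}).$$
We have $Q^n_{\le k}(t_0)\to Q_{\le k}(t_0)$ uniformly. Also, for large $n$,
$$\int_{t_0-\tau}^{t_0+\tau}(h^n)^2\le\frac{\eps_1}2\tau^{3/5}$$
for each of the finitely many dyadic $\tau\in[\tau_*,k^{-2}]$. So $(u^n,Q^n)$ satisfies \eqref{small} for large $n$. Lemma \ref{epsreg} and the Arzel\`a-Ascoli theorem give smooth convergence near $t_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eventual}]
Let $\cK_n$ be compact sets exhausting $\cU\cap\{\gamma>0\}$, with $\cK_n\subset\operatorname{int}\cK_{n+1}$. We claim that there is $n=n(E_0,l)$ with the following property. If $i\ge1$ and $\int_{i-1}^{i+2}\|H\|^2\le1/n$, then on $\T\times[i,i+1]$ the solution has $C^l$-norm at most $n$, and $Q\in\cK_n$.

Suppose not. For each $n\ge2$ take a counterexample, and restart it at an admissible time in $(i-1,i-\frac12)$. We obtain Leray-Hopf solutions with $\int_0^{5/2}\|H^n\|^2\to0$, for which the conclusion fails on $[\frac12,2]$. Pass to a subsequence with $\mu_n\to\mu$, and apply the preceding proof. By Lemma \ref{hH}, $\nu\le C\,dt$ on $(0,\frac52)$, so $\mathcal T$ does not meet this interval.

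By Lemma \ref{limit}, the limit $Q(t)$ is an equilibrium for a.e. $t\in(0,\frac52)$. These equilibria satisfy $\int F(Q(t))\le E_0$, and they are bounded in $H^2$ by the proof of Lemma \ref{hH}. Weak continuity and Fatou's lemma show that $Q(t)$ is an equilibrium for every such $t$. By Lemmas \ref{equil} and \ref{algebra}, all these times are nondegenerate. The convergence is therefore smooth on $\T\times[\frac12,2]$, and the limit has compact range in $\cU\cap\{\gamma>0\}$. This contradiction proves the claim.

Since $\int_0^\infty\|H\|^2\le E_0$, the claim applies to all but at most $3nE_0+1$ integers $i\ge0$. This is the first assertion.

Now let $\mu_n\to0$, and take $l=2$. After passing to a subsequence, each integer $i$ is exceptional either for all large $n$ or for no large $n$. Only finitely many integers are of the first kind. For all sufficiently large $i$, the functions $h^n$ are thus eventually bounded on $[i,i+1]$, and the $Q^n$ take values in a fixed compact subset of $\cU\cap\{\gamma>0\}$. Hence all large times are nondegenerate and lie outside $\mathcal T$. Theorem \ref{general} (i) gives the second assertion.
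\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider a sequence as in (iii), and let $(u,Q)$ be the limit in Theorem \ref{general}. By Lemma \ref{limit}, Lemma \ref{separation} (i) and Lemma \ref{algebra}, almost every time is nondegenerate for $Q$. By Theorem \ref{general} (i), the convergence is locally smooth on an open set of times of full measure. Since $u^n$ is bounded in $L^\infty_tL^2_x$, dominated convergence gives $u^n\to u$ in $L^2(\T\times(0,T))$. Lemma \ref{limit} shows that $(u,Q)$ is a Leray-Hopf solution with $\mu=0$. This proves (iii). Together with Lemma \ref{viscous}, it also proves (i).

For (ii), let $(u,Q)$ be any Leray-Hopf solution. Let $\Sigma$ consist of $0$ and of all times having no neighborhood on which the solution is smooth. This set is closed. Apply Theorem \ref{general} (i) to the constant sequence. It shows that every positive time in $\Sigma$ either belongs to $\mathcal T$ or is degenerate. Hence $|\Sigma|=0$. By the claim in the proof of Theorem \ref{eventual}, with $l=2$, all large times are nondegenerate and lie outside $\mathcal T$. So $\Sigma$ is compact.

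The dimension bound is trivial for $q=3$. Let $q>3$ and $\frac{3q+15}{5q+9}<\vartheta\le1$. By Lemma \ref{separation} (ii), every degenerate time $t>0$ satisfies
$$\limsup_{\tau\to0}\tau^{-\vartheta}\int_{t-\tau}^{t+\tau}h^2=\infty.$$
By Vitali's covering lemma, the set of such times is $\mathcal H^\vartheta$-null. Since $\dim_{\mathcal H}\mathcal T\le\frac35<\vartheta$, we get $\dim_{\mathcal H}\Sigma\le\vartheta$. Letting $\vartheta$ decrease to $\frac{3q+15}{5q+9}$ finishes the proof.
\end{proof}

\end{document}
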